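\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{On the non-existence of minimal Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly irreducible Heegaard surface need not be isotopic to a minimal surface, of any Morse index. For all integers $G\geq k\geq 3$ we construct a closed orientable $3$-manifold with a strongly irreducible splitting of least genus $k$, and an open set of negatively curved metrics on it, for which no Heegaard surface of genus at most $G$ is minimal. Thus the one-sided case of the Pitts--Rubinstein alternative cannot be removed by giving up the index bound, assuming negative curvature, or perturbing the metric. The condition $k\geq 3$ is optimal.
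\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a Riemannian $3$-manifold is to decide which isotopy classes of surfaces contain a minimal surface. Incompressible surfaces were treated around 1980 by minimizing area \cite{SY,SU,MSY,FHS}. A Heegaard surface can be isotoped to have arbitrarily small area, and one looks instead for a saddle point, using the min-max theory of Simon and Smith \cite{CD,K}.

Pitts and Rubinstein proposed in the 1980s that this method succeeds for strongly irreducible splittings, apart from one exceptional case in which the surface collapses onto a one-sided surface (see \cite{R2}). Their conjecture is now a theorem. Many of its applications to topology are made in negative curvature, where the area of a minimal surface is controlled by its genus \cite{L,Sou,CGK}. The theorem does not say whether the exceptional case is an obstruction to existence or only a limitation of one-parameter min-max. In this paper we prove that it is an obstruction, even in negative curvature.

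We need some terminology. Let $M$ be a closed connected orientable $3$-manifold. A \emph{Heegaard surface} divides $M$ into two handlebodies. It is \emph{strongly irreducible} if it has no pair of disjoint compressing disks on opposite sides. Let $\Gamma\subset M$ be a closed connected embedded non-orientable surface with $k$ cross-caps. A closed tubular neighborhood of $\Gamma$ is an interval bundle over $\Gamma$. Restrict this bundle to the complement of an open disk. The boundary of the resulting handlebody has genus $k$, and we call it the surface \emph{induced} by $\Gamma$. Equivalently, it is the boundary of the tubular neighborhood with a vertical handle attached. Its isotopy class depends only on that of $\Gamma$. If $M\setminus\Gamma$ is an open handlebody, then $\Gamma$ is called a \emph{one-sided Heegaard surface}, and the induced surface is a Heegaard surface \cite{R1}.

The following was proved by Ketover, Liokumovich and Song \cite[Theorem 1.2]{KLS}, after the earlier papers \cite{KL} and \cite{So}.

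\begin{thm}[Pitts--Rubinstein Alternative]\label{pr}
Let $M\neq\mathbb S^3$ be a closed oriented Riemannian $3$-manifold and $\Sigma$ a strongly irreducible Heegaard surface. Then $\Sigma$ is isotopic to
\begin{enumerate}
\item[(i)] a minimal surface of index at most $1$, or
\item[(ii)] the surface induced by an embedded non-orientable minimal surface.
\end{enumerate}
\end{thm}

In positive Ricci curvature, the catenoid estimate of Ketover, Marques and Neves \cite{KMN} shows that (i) always holds. In the other direction, \cite[Section 8]{KLS} gives a metric on $\mathbb{RP}^3$ with no minimal Heegaard torus of index $0$ or $1$. That example concerns the index, and does not exclude minimal representatives of higher index. To our knowledge, it has remained open whether every strongly irreducible Heegaard surface is isotopic to \emph{some} minimal surface. It was also not known whether (ii) is ever needed in negative curvature.

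Our main result answers both questions.

\begin{thm}[No Minimal Heegaard Surfaces]\label{main}
For every integer $k\geq3$ there is a constant $b=b(k)$ with the following property. For every integer $G\geq k$ there are a closed orientable $3$-manifold $M$ and a non-empty $C^\infty$-open set $\mathcal U$ of metrics on $M$, with sectional curvatures in $(-b,-1)$, such that:
\begin{enumerate}
\item $M$ has Heegaard genus $k$. Its genus $k$ Heegaard surface $\Sigma$ is unique up to isotopy and is strongly irreducible.
\item For every metric in $\mathcal U$, no Heegaard surface of genus at most $G$ is minimal. More generally, no minimal immersion of a closed connected orientable surface of genus at most $G$ is surjective on fundamental groups.
\end{enumerate}
\end{thm}

In particular, neither $\Sigma$ nor any of its first $G-k$ stabilizations has a minimal representative. Since $\mathcal U$ is open, it contains bumpy metrics \cite{W}. The range of $k$ cannot be enlarged:

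\begin{cor}[Sharp Genus Threshold]\label{threshold}
Let $k\geq2$. Every strongly irreducible genus $k$ Heegaard surface in every closed orientable negatively curved $3$-manifold is isotopic to a minimal surface if and only if $k=2$.
\end{cor}

Theorem \ref{main} will be deduced from the existence of a one-sided Heegaard surface that no other minimal surface of bounded topology can meet.

\begin{thm}[Isolation Theorem]\label{isolation}
For every $k\geq3$ there is $b=b(k)$ such that the following holds for every $G\geq k$. There are a closed orientable $3$-manifold $M$, a one-sided Heegaard surface $\Gamma\subset M$ with $k$ cross-caps, and a non-empty $C^\infty$-open set $\mathcal U$ of metrics with sectional curvatures in $(-b,-1)$, such that for each $h\in\mathcal U$:
\begin{enumerate}
\item $\Gamma$ is isotopic to a minimal surface $\Gamma_h$;
\item if $F$ is a closed connected surface with $\chi(F)\geq-2G$, then every minimal immersion $F\to M$ either misses $\Gamma_h$ or is a covering of $\Gamma_h$.
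\end{enumerate}
\end{thm}

\begin{rmk}
Strongly irreducible surfaces are the surfaces of topological index one in the theory of Bachman \cite{B}, who conjectured a correspondence between topologically and geometrically minimal surfaces. By Theorem \ref{main}, such a correspondence must allow one-sided exceptions even for Heegaard surfaces of least genus. Rubinstein suggested that all Heegaard splittings of sufficiently large genus might be realized by minimal surfaces \cite[Problem 2]{R3}. Our examples show that the required genus cannot be bounded in terms of the genus of a strongly irreducible splitting and the curvature pinching.
\end{rmk}

\begin{rmk}
Our metrics have variable curvature. We do not decide whether (ii) is ever needed for a metric of constant curvature $-1$. The construction uses a one-parameter family of closed minimal surfaces, and the existence of minimal fibrations of hyperbolic $3$-manifolds is a separate, long-standing question \cite{H}, \cite[Problem 3]{R3}.
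\end{rmk}

The paper is organized as follows. Section \ref{sec:collars} explains the idea and states the main construction, a negatively curved manifold in which $\Gamma$ has a long collar foliated by minimal surfaces. The collar is built in Section \ref{sec:wp}. In Section \ref{sec:surgery} we show that Dehn surgery on a closed geodesic can be performed locally in negative curvature, and in Section \ref{sec:cap} we use this to close off the collar with a handlebody. Section \ref{sec:isolation} proves the Isolation Theorem. Theorem \ref{main} and Corollary \ref{threshold} are deduced in Section \ref{sec:applications}.

\section{Long collars}\label{sec:collars}

\subsection{The barrier}
If the double cover of a one-sided minimal surface $\Gamma$ is strictly stable, then a small neighborhood of $\Gamma$ is foliated by surfaces whose mean curvature vectors point toward $\Gamma$ (see \cite[5.7]{MN} and \cite[Section 2.1]{KL}). By the maximum principle, this neighborhood contains no other closed minimal surface. On the other hand, every Heegaard surface meets $\Gamma$, because a handlebody contains no closed non-orientable surface. So a minimal Heegaard surface has to travel from $\Gamma$ to the boundary of the foliated neighborhood.

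In negative curvature the diameter of a minimal surface is bounded in terms of its genus, the curvature and the injectivity radius. This was observed by Lackenby \cite{L}, and it is the standard way to keep minimal surfaces from crossing long product regions \cite{Sou}. We therefore want the foliated neighborhood to be very long.

There are two difficulties. The area bound requires negative curvature on all of $M$, including the handlebody. Moreover, the collar cannot be a warped product over $\Gamma$. In that case $\Gamma$ would be totally geodesic, hence $\pi_1$-injective, and its complement could not be a handlebody. We will instead move the leaves along a periodic Weil--Petersson geodesic. The handlebody will be obtained from a short copy of the same collar by Dehn surgery.

\subsection{The main construction}
Fix $k\geq3$ and a closed oriented surface $S$ of genus $k-1\geq2$. Given an orientation-reversing involution $\sigma$ of $S$ without fixed points, set
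\begin{equation}\label{X}
\Theta(x,t)=(\sigma(x),-t),\qquad X=(S\times\R)/\Theta .
\end{equation}
Then $X$ is orientable and $|t|$ is a function on $X$. The surface $\Gamma=\{t=0\}=S/\sigma$ has $k$ cross-caps, and $X_a=\{|t|\leq a\}$ is an interval bundle over $\Gamma$. We identify $X\setminus\Gamma$ with $S\times(0,\infty)$.

\begin{prop}[Long Minimal Collars]\label{collars}
There are an involution $\sigma$ as above, constants $b,\rho>0$, and closed orientable Riemannian $3$-manifolds $(M_n,h_n)$, $n\geq1$, such that:
\begin{enumerate}
\item $M_n$ is the union of $X_n$ and a handlebody along their boundaries;
\item the level surfaces of $|t|$ in $X_n$ are minimal;
\item the sectional curvatures lie in $(-b,-1)$;
\item if $j\in\{0,\dots,n-1\}$ and $y\in\{|t|=j+\frac12\}$, then $\exp_y$ embeds the closed ball of radius $\rho$ into $\{j<|t|<j+1\}$.
\end{enumerate}
\end{prop}

The constants $b$ and $\rho$ do not depend on $n$. The proof occupies the next three sections.

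\section{Weil--Petersson geodesics and negative curvature}\label{sec:wp}

\subsection{Horizontal paths}
Let $g$ be a hyperbolic metric on $S$. A field of endomorphisms $A$ of $TS$ is \emph{transverse-traceless} (TT) if it is self-adjoint, trace-free and divergence-free. Since $\dim S=2$, the tensor $\nabla_iA_{jl}$ is then totally symmetric, and $A^2=\frac12|A|^2I$, where $|A|^2=\tr A^2$.

We recall the Riemannian description of Teichm\"uller space $\mathcal T$ from \cite{T}. It is the space of hyperbolic metrics modulo diffeomorphisms isotopic to the identity. A tangent vector to the space of hyperbolic metrics at $g$ is uniquely a sum $2gA+\mathcal L_Vg$ with $A$ TT, and the two terms are $L^2$-orthogonal. Up to a constant factor, the Weil--Petersson norm of its image in $\mathcal T$ is the $L^2$ norm of the first term. All diffeomorphisms of $S$ act on $\mathcal T$ isometrically by push-forward.

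Call a smooth path $g_t$ of hyperbolic metrics \emph{horizontal} if
\begin{equation}\label{horizontal}
\dot g_t=2g_tA_t\quad\text{with $A_t$ TT for $g_t$.}
\end{equation}
Every smooth path in $\mathcal T$ has a horizontal lift, obtained from an arbitrary lift by integrating the vector fields $V$. It is unique once $g_0$ is chosen. The area form $d\mu$ is constant along a horizontal path.

The next identity is a pointwise form of Wolpert's convexity of length functions \cite{Wp}. The function $u$ occurs in Wolf's formula for their Hessian \cite{Wf}. We regard the Hessian $\nabla^2u$ as an endomorphism.

\begin{lemma}[Geodesic Equation]\label{geodesic}
Let $g_t$ be a horizontal lift of a non-constant Weil--Petersson geodesic, and let $u=u(\cdot,t)$ solve
\begin{equation}\label{u}
\Delta u-2u=-|A|^2
\end{equation}
on $(S,g_t)$. Then $u>0$ and
\begin{equation}\label{key}
\dot A+A^2+\nabla^2u=uI.
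\end{equation}
\end{lemma}

\begin{proof}
The operator $\Delta-2$ is invertible, so $u$ exists and is smooth in $(x,t)$. It is positive by the strong maximum principle, since $A_t\not\equiv0$. Put
\[
D=\dot A+A^2+\nabla^2u-uI.
\]

We first show that $D$ is TT. From $\ddot g=4gA^2+2g\dot A$ we see that $\dot A$ is self-adjoint, and hence so is $D$. As $\tr\dot A=0$, equation \eqref{u} gives $\tr D=0$. By \eqref{horizontal} and the symmetry of $\nabla A$, the derivative of the Christoffel symbols is
\[
\nabla_iA^l_j+\nabla_jA^l_i-\nabla^lA_{ij}=\nabla_jA^l_i .
\]
Differentiating $\nabla_iA^i_j=0$ in $t$ therefore gives
\[
\nabla_i\dot A^i_j+(\nabla_lA^i_i)A^l_j-(\nabla_jA^l_i)A^i_l=0,
\]
that is, $\dv\dot A=\frac12d|A|^2$. Also $\dv A^2=\frac12d|A|^2$. Since $g_t$ has curvature $-1$, we have $\dv\nabla^2u=d\Delta u-du$. Thus
\[
\dv D=d\big(|A|^2+\Delta u-2u\big)=0.
\]

Now let $C=\eta(t)D$ with $\eta\in C_c^\infty(\R)$. For small $s$, let $g_{t,s}$ be the hyperbolic metric conformal to $g_t(I+2sC)$. A TT variation does not change the curvature to first order, so $\partial_sg_{t,s}=2g_tC$ at $s=0$. Consider
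\[
E(s)=\int\!\!\int_S\tr\big((g_{t,s}^{-1}\dot g_{t,s})^2\big)\,d\mu_{g_{t,s}}\,dt,
\]
where $t$ ranges over a compact interval containing the support of $\eta$. With the appropriate normalization, $E(s)$ is at least the Weil--Petersson energy of the projected path, with equality at $s=0$. That energy is critical at $s=0$, so $E'(0)=0$.

At $s=0$ the derivative of the area form vanishes, and that of $g^{-1}\dot g$ is $2\dot C+4(AC-CA)$. Consequently
\[
0=E'(0)=8\int\!\!\int_S\tr(A\dot C)\,d\mu\,dt=-8\int\eta\int_S\tr(\dot AD)\,d\mu\,dt .
\]
Hence $D$ is $L^2$-orthogonal to $\dot A$ for every $t$. Being TT, it is also orthogonal to $A^2$, $uI$ and $\nabla^2u$. Therefore $D=0$.
\end{proof}

\subsection{A reversible periodic geodesic}
We need a geodesic that is periodic, to obtain uniform constants, and reversible, so that the resulting metric descends to $X$. Let $\tau$ be the deck transformation of $S$, viewed as the orientation cover of the surface with $k$ cross-caps.

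\begin{lemma}\label{reversible}
There is a pseudo-Anosov mapping class $\varphi$ with $\tau\varphi\tau=\varphi^{-1}$.
\end{lemma}

\begin{proof}
We use standard properties of the compact space $\mathcal{PMF}$ of projective measured foliations \cite{FLP}. Write $T_\alpha$ for the Dehn twist about $\alpha$. Since $\tau$ reverses orientation, $\tau T_\alpha\tau=T_{\tau\alpha}^{-1}$. If $\tau$ fixes the classes of two curves $\alpha,\beta$ with $i(\alpha,\beta)>0$, then it sends $T_\alpha\beta$ to $T_\alpha^{-1}\beta\neq T_\alpha\beta$. So $\tau$ acts non-trivially on $\mathcal{PMF}$.

Attracting foliations of pseudo-Anosov maps are dense in $\mathcal{PMF}$, so one of them, $\lambda$, is moved by $\tau$. It is minimal and uniquely ergodic, so $i(\lambda,\lambda')=0$ implies $\lambda'=\lambda$ in $\mathcal{PMF}$. The same holds for $\tau\lambda$.

Take simple closed curves $\alpha_j\to\lambda$. For large $j$ the curves $\alpha_j$ and $\tau\alpha_j$ fill $S$. Otherwise, essential curves disjoint from both would subconverge to a class $\lambda'$ with $i(\lambda,\lambda')=i(\tau\lambda,\lambda')=0$, forcing $\lambda=\tau\lambda$.

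Fix such a curve $\alpha=\alpha_j$, put $\beta=\tau\alpha$, and let $\varphi=T_\alpha^3T_\beta^3$. In Thurston's representation \cite[Theorem 14.1]{FM}, $\varphi$ has trace $2-9\,i(\alpha,\beta)^2<-2$, so it is pseudo-Anosov. Finally, $\tau\varphi\tau=T_\beta^{-3}T_\alpha^{-3}=\varphi^{-1}$.
\end{proof}

\begin{lemma}\label{symmetric}
There are a horizontal lift $\{g_t\}_{t\in\R}$ of a non-constant Weil--Petersson geodesic, a diffeomorphism $\psi$ of $S$, and an orientation-reversing involution $\sigma$ without fixed points, such that
\begin{equation}\label{sym}
\psi_*g_t=g_{t+1},\qquad \sigma_*g_t=g_{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Daskalopoulos and Wentworth proved that every pseudo-Anosov class preserves a unique complete Weil--Petersson geodesic, on which it acts by translation \cite[Theorem 1.1]{DW}. Let $\xi$ be this geodesic for the class $\varphi$ of Lemma \ref{reversible}. By uniqueness $\tau$ preserves $\xi$. It conjugates the translation to its inverse, so it acts on $\xi$ as a reflection. Parametrize $\xi$ with constant speed so that $\varphi\,\xi(t)=\xi(t+1)$ and $\tau\,\xi(t)=\xi(-t)$.

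Let $g_t$ be a horizontal lift of $\xi$. Choose $\psi$ in the class $\varphi$ with $\psi_*g_0=g_1$, and $\sigma$ isotopic to $\tau$ with $\sigma_*g_0=g_0$. Uniqueness of horizontal lifts gives \eqref{sym}. The isometry $\sigma^2$ is isotopic to the identity, and is therefore the identity.

Consider the group of all lifts of $\mathrm{id}$ and $\sigma$ to $\mathbb H^2$. It is isomorphic to the preimage in $\mathrm{Aut}(\pi_1S)$ of $\{1,[\sigma]\}\subset\mathrm{Out}(\pi_1S)$. Since $[\sigma]=[\tau]$, it is isomorphic to $\pi_1(S/\tau)$, which is torsion-free. A fixed point of $\sigma$ would give a lift of order two, so $\sigma$ has none.
\end{proof}

From now on $g_t$, $\psi$ and $\sigma$ are fixed. We define $\Theta$ and $X$ by \eqref{X}, and put $\Phi(x,t)=(\psi(x),t+1)$.

\subsection{The metric on the collar}
Metrics with minimal fibers associated with horizontal paths were studied by Guo, Gupta and Huang \cite{GGH} and by Rudd \cite{Ru}. We choose the distance between nearby fibers so as to make the curvature negative.

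\begin{prop}\label{negative}
For all sufficiently small $\varepsilon>0$, the metric
\[
q_\varepsilon=N^2dt^2+g_t,\qquad N=\varepsilon^{-1}+\varepsilon u,
\]
on $S\times\R$ has negative sectional curvature. The surfaces $S\times\{t\}$ are minimal, and $\Phi$ and $\Theta$ are isometries.
\end{prop}

\begin{proof}
By \eqref{sym}, $\psi_*A_t=A_{t+1}$ and $\sigma_*A_t=-A_{-t}$. So $u$, and hence $q_\varepsilon$, is invariant under $\Phi$ and $\Theta$. Since $\Phi$ acts cocompactly, $u_0=\inf u$ is positive and all error terms below are uniform.

The level surfaces have unit normal $\nu=N^{-1}\partial_t$ and shape operator $B=N^{-1}A$, so they are minimal. We have $N^{-1}=\varepsilon+O(\varepsilon^3)$, and the derivatives of $N^{-1}$ in $x$ and $t$ are $O(\varepsilon^3)$. Let $e_1,e_2$ be an orthonormal basis tangent to a level surface. The Gauss and Codazzi equations, with the symmetry of $\nabla A$, give
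\begin{align*}
\Rm(e_1,e_2,e_2,e_1)&=-1-\det B=-1+O(\varepsilon^2),\\
|\Rm(e_1,e_2,e_2,\nu)|&=|\langle(\nabla_{e_1}B)e_2-(\nabla_{e_2}B)e_1,e_2\rangle|=O(\varepsilon^3).
\end{align*}
The Riccati equation and \eqref{key} give
\begin{align*}
\Rm(\nu,e_2,e_2,\nu)&=-\big\langle(N^{-1}\dot B+B^2+N^{-1}\nabla^2N)e_2,e_2\big\rangle\\
&=-\varepsilon^2\big\langle(\dot A+A^2+\nabla^2u)e_2,e_2\big\rangle+O(\varepsilon^4)\\
&=-\varepsilon^2u+O(\varepsilon^4).
\end{align*}
For a suitable choice of basis, any plane is spanned by $e_2$ and $\cos\theta\,e_1+\sin\theta\,\nu$. Its curvature is
\[
\big(-1+O(\varepsilon^2)\big)\cos^2\theta-\varepsilon^2u\sin^2\theta+O(\varepsilon^3)\leq-\varepsilon^2u_0+O(\varepsilon^3),
\]
which is negative for small $\varepsilon$.
\end{proof}

\section{Surgery along closed geodesics}\label{sec:surgery}

In constant curvature the following lemma combines Kerckhoff's drilling construction (see \cite{A}) with the Gromov--Thurston $2\pi$ theorem (see \cite{BlH}). We reduce to that case by a logarithmic cut-off of the kind used in \cite{BH}, and give the whole argument.

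\begin{lemma}[Local Dehn Surgery]\label{surgery}
Let $\gamma$ be a simple closed geodesic in an orientable $3$-manifold with a negatively curved metric $h$, and let $U$ be a tubular neighborhood of $\gamma$. For all but finitely many slopes, the result of Dehn surgery on $\gamma$ has a negatively curved metric equal to $h$ outside $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: making the metric hyperbolic near $\gamma$.}
Use Fermi coordinates $(z,x_1,x_2)$, defined by a parallel normal frame, on the universal cover of a thin tube about $\gamma$. Let $(r,\theta)$ be polar coordinates in the $x$-plane. The deck group is generated by a translation in $z$ composed with a rotation in $\theta$. Hence the hyperbolic metric
\[
h^*=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2
\]
descends to the tube. Both $h$ and $h^*$ equal $dz^2+dx_1^2+dx_2^2+O(r^2)$.

Given small $r_0,\delta>0$, choose $\eta(r)\in[0,1]$ with $\eta=1$ near $0$, $\eta=0$ for $r\geq r_0$, and $r|\eta'|+r^2|\eta''|\leq\delta$. A slowly varying function of $\log r$ will do. Put $\tilde h=h+\eta(h^*-h)$. In Fermi coordinates,
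\[
\partial\tilde h=O(r),\qquad \partial^2\tilde h=(1-\eta)\partial^2h+\eta\,\partial^2h^*+O(\delta).
\]
Thus on $\{r\leq r_0\}$ we have
\[
\Rm(\tilde h)=(1-\eta)\Rm(h)+\eta\Rm(h^*)+O(\delta+r_0).
\]
For small $r_0$ and $\delta$, the metric $\tilde h$ is negatively curved and equals $h$ outside $U$. It equals $h^*$ on $\{r\leq2r_1\}$ for some $r_1>0$.

\emph{Step 2: drilling.}
We use two elementary facts. First, if $\theta,z$ are linear coordinates on a torus, then the curvature operator of
\[
dr^2+f_1(r)^2d\theta^2+f_2(r)^2dz^2
\]
is diagonal, with entries $-f_1''/f_1$, $-f_2''/f_2$ and $-f_1'f_2'/(f_1f_2)$. It is negative if $f_i,f_i',f_i''>0$. Second, two germs of a function $f$ at points $p<p'$, both with $f''>0$, extend to a smooth function on $[p,p']$ with $f''>0$ provided that
\begin{equation}\label{convex}
f'(p)<\frac{f(p')-f(p)}{p'-p}<f'(p').
\end{equation}

Choose $p<r_1-\coth r_1$. Prescribe $f_1=\sinh r$ and $f_2=\cosh r$ near $r_1$, and $f_1=f_2=ae^{r-p}$ near $p$. For small $a>0$, both functions satisfy \eqref{convex} on $[p,r_1]$. We may therefore replace the tube $\{r\leq r_1\}$ by the product of $[p,r_1]$ with a torus, keeping the curvature negative. Near the new boundary the metric is $ds^2+e^{2s}g_T$, where $s=r-p$ and $g_T=a^2(d\theta^2+dz^2)$.

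\emph{Step 3: filling.}
All but finitely many slopes have $g_T$-length $\ell>2\pi$. Given such a slope, take $g_T$-orthonormal linear coordinates $(y_1,y_2)$ with $\partial_{y_1}$ parallel to it, and choose $d\in(1,\ell/2\pi)$. Prescribe $f_1=f_2=e^s$ near $s=0$, and
\[
f_1=\frac{2\pi}{\ell}\sinh(s+d),\qquad f_2=\frac12\cosh(s+d)\qquad\text{near }s=-d.
\]
On $[-d,0]$ the inequalities \eqref{convex} read $2\pi/\ell<1/d<1$ and $0<1/(2d)<1$. They persist when $-d$ is replaced by a slightly larger number, where $f_i'$ and $f_i''$ are positive. Interpolating gives a negatively curved metric $ds^2+f_1^2dy_1^2+f_2^2dy_2^2$. At $s=-d$ it closes up smoothly as a hyperbolic solid torus whose meridian is the given slope.
\end{proof}

\section{Closing the collar with a handlebody}\label{sec:cap}

\subsection{The cores of the cross-caps}
The surface $\Gamma=S/\sigma$ contains $k$ disjoint one-sided simple closed curves. They are essential and pairwise non-homotopic, as their mod $2$ intersection matrix is the identity. Their geodesic representatives $c_1,\dots,c_k$ for the hyperbolic metric induced by $g_0$ are therefore simple and disjoint.

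\begin{lemma}\label{handlebody}
Each $c_i$ has an infinite set of slopes such that surgery on the link $c_1\cup\dots\cup c_k\subset X_1$, with any choice of slopes from these sets, gives a handlebody.
\end{lemma}

\begin{proof}
Take disjoint M\"obius band neighborhoods of the $c_i$ in $\Gamma$, and let $\Pi$ be the closure of their complement. The surface $\Pi$ is connected, has $k$ boundary circles, and has Euler characteristic $2-k$. So it is a sphere with $k$ holes.

Since $X_1$ is orientable, the interval bundle $X_1\to\Gamma$ restricts to $\Pi\times[-1,1]$ over $\Pi$. Over the $i$th M\"obius band it restricts to a solid torus $V_i$ with core $c_i$. These pieces meet in an annulus $E_i\subset\partial V_i$. The core of $E_i$ is homotopic in $V_i$ to $c_i^2$, so it is essential in $\partial V_i$.

Surgery on $c_i$ replaces $V_i$ by a solid torus with the same boundary and any prescribed meridian. Infinitely many slopes meet the core of $E_i$ exactly once. For these the new solid torus is $E_i\times[0,1]$, attached along $E_i\times\{0\}$. The resulting manifold is diffeomorphic to $\Pi\times[-1,1]$, which is a handlebody.
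\end{proof}

\begin{lemma}\label{link}
For all sufficiently small $\varepsilon$, the link $c_1\cup\dots\cup c_k$ is isotopic in the interior of $X_{1/2}$ to a union of disjoint simple closed geodesics of $q_\varepsilon$.
\end{lemma}

\begin{proof}
Set $s=t/\varepsilon$. On the fixed manifold $\{|s|\leq1\}$, the metrics
\[
q_\varepsilon=\big(1+\varepsilon^2u(x,\varepsilon s)\big)^2ds^2+g_{\varepsilon s}
\]
converge smoothly to $q_0=ds^2+g_0$ as $\varepsilon\to0$. Each $c_i$ is a geodesic of $q_0$, and we claim that it is non-degenerate.

A normal Jacobi field along $c_i$ has a component $y_1$ tangent to $\Gamma$ and a component $y_2$ along $\partial_s$. These satisfy $y_1''=y_1$ and $y_2''=0$. The curve $c_i$ is one-sided in $\Gamma$ and $X$ is orientable, so both normal directions are reversed on going once around $c_i$. For a periodic Jacobi field, $y_1$ and $y_2$ are therefore antiperiodic, and so both vanish.

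By the implicit function theorem, $q_\varepsilon$ has closed geodesics converging to the $c_i$ in $C^1$, in these coordinates. For small $\varepsilon$ they form a link isotopic to $\bigcup c_i$ in $\{|s|<1\}=\{|t|<\varepsilon\}$.
\end{proof}

\subsection{Proof of Proposition \ref{collars}}
Fix $\varepsilon$ so small that Proposition \ref{negative} and Lemma \ref{link} apply. Apply Lemma \ref{surgery} to the geodesics of Lemma \ref{link}, in disjoint neighborhoods inside $X_{1/2}$, with slopes taken from the infinite sets of Lemma \ref{handlebody}. This turns $(X_1,q_\varepsilon)$ into a negatively curved handlebody $W$. A collar of $\partial W$ is still $S\times[\frac12,1]$ with the metric $q_\varepsilon$.

The isometry
\[
\Phi^{n+1}\Theta(x,t)=\big(\psi^{n+1}\sigma(x),\,n+1-t\big)
\]
carries this collar to $S\times[n,n+\frac12]$, and carries $\partial W$ to $S\times\{n\}=\partial X_n$. Gluing $W$ to $X_n$ by this map gives a closed manifold $M_n$ with a smooth metric. It is orientable because both pieces are orientable and their common boundary is connected. Properties (1) and (2) hold by construction.

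The piece $W$ does not depend on $n$, and $q_\varepsilon$ is invariant under $\Phi$. So the sectional curvatures lie between two negative constants independent of $n$. Multiplying the metrics by a fixed constant gives metrics $h_n$ satisfying (3). Finally, the regions $\{j<|t|<j+1\}$ are all isometric to $S\times(0,1)$ by powers of $\Phi$, so (4) follows from the compactness of $S\times\{\frac12\}$. \qed

\section{The Isolation Theorem}\label{sec:isolation}

Fix $n$. For a metric $h$ on $M_n$, pulled back to the double cover $S\times[-n,n]$ of $X_n$, let
\[
H_h=\dv_h\big(\nabla t/|\nabla t|\big)
\]
be the mean curvature of the level surfaces. Call $h$ a \emph{barrier metric} if it satisfies (3) and (4) of Proposition \ref{collars}, and if $H_h=0$ for $t=0$ and $H_h>0$ for $0<t\leq n$.

\begin{lemma}\label{open}
There is a non-empty open set $\mathcal U_n$ of metrics on $M_n$ such that, for each $h\in\mathcal U_n$, the pull-back $\Psi_h^*h$ is a barrier metric for some diffeomorphism $\Psi_h$ isotopic to the identity.
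\end{lemma}

\begin{proof}
Extend $t^2$ from $X_n$ to a smooth function $\omega$ on $M_n$, and put $\hat h=e^{2\delta\omega}h_n$. Conditions (3) and (4) are open, so they hold for $\hat h$ when $\delta>0$ is small. Since $H_{h_n}=0$, the formula for a conformal change of metric gives
\[
H_{\hat h}=t\,m,\qquad m=4\delta e^{-\delta t^2}|\nabla t|_{h_n}>0.
\]

Let $L=-\Delta-|B|^2-\mathrm{Ric}(\nu,\nu)$ be the Jacobi operator of $S\times\{0\}$ for $\hat h$. The level surfaces form a variation with positive normal speed $|\nabla t|_{\hat h}^{-1}$, and
\[
L\big(|\nabla t|_{\hat h}^{-1}\big)=\partial_tH_{\hat h}\big|_{t=0}=m>0.
\]
Pairing with a positive first eigenfunction shows that the first eigenvalue of $L$ is positive. In particular $L$ is invertible.

By the implicit function theorem, for $h$ near $\hat h$ there is a unique small function $v_h$ on $S$ whose graph $\{t=v_h(x)\}$ is $h$-minimal. Moreover $v_h\to0$ smoothly as $h\to\hat h$. The deck transformation $\Theta$ is an isometry of the pulled-back metric, so uniqueness gives $v_h\circ\sigma=-v_h$.

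Fix an even function $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta(0)=1$. For $h$ near $\hat h$, the map
\[
(x,t)\mapsto\big(x,\,t+\zeta(t)v_h(x)\big)
\]
is a diffeomorphism commuting with $\Theta$. It induces a diffeomorphism $\Psi_h$ of $M_n$ isotopic to the identity. The metrics $h'=\Psi_h^*h$ converge to $\hat h$ as $h\to\hat h$, and $H_{h'}(x,0)=0$. Hence
\[
\frac{H_{h'}(x,t)}{t}=\int_0^1(\partial_tH_{h'})(x,st)\,ds\longrightarrow m(x,t)
\]
uniformly. Thus $h'$ is a barrier metric for all $h$ in a neighborhood of $\hat h$.
\end{proof}

\begin{lemma}[Confinement]\label{confine}
Give $M_n$ a barrier metric. Let $f:F\to M_n$ be a minimal immersion of a closed connected surface with $-\chi(F)\leq n\rho^2/2$. If $f(F)$ meets $\Gamma$, then $f$ is a covering of $\Gamma$.
\end{lemma}

\begin{proof}
By the Gauss equation, the induced metric on $F$ has curvature less than $-1$. The Gauss--Bonnet theorem gives
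\begin{equation}\label{area}
\Area(F)<-2\pi\chi(F)\leq n\pi\rho^2.
\end{equation}

Suppose that $f(F)$ is not contained in the interior of $X_n$. Since it is connected and meets $\Gamma$, it contains a point $y_j\in\{|t|=j+\frac12\}$ for each $j=0,\dots,n-1$. By condition (4), the balls $B_\rho(y_j)$ are embedded and pairwise disjoint. By the monotonicity formula in non-positive curvature, $F$ has area at least $\pi\rho^2$ in each of them. This contradicts \eqref{area}.

So $|t|\circ f$ attains a maximum $t_0<n$. Suppose that $t_0>0$. At a maximum point $F$ is tangent to $S\times\{t_0\}$, and since $f$ is minimal we have there
\[
0\geq\Delta_F(t\circ f)=\tr_{TF}\nabla^2t=|\nabla t|\,H>0.
\]
This is impossible, so $f(F)\subset\Gamma$. An immersion between closed connected surfaces is a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolation}]
Choose $n\geq4G/\rho^2$, and put $M=M_n$, $\mathcal U=\mathcal U_n$ and $\Gamma_h=\Psi_h(\Gamma)$. By Proposition \ref{collars}(1), $\Gamma$ is a one-sided Heegaard surface. The curvature bounds and the minimality of $\Gamma_h$ follow from Lemma \ref{open}. Assertion (2) is Lemma \ref{confine} for the metric $\Psi_h^*h$.
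\end{proof}

\section{Applications}\label{sec:applications}

Let $M$, $\Gamma$ and $\mathcal U$ be given by Theorem \ref{isolation}, and fix $h\in\mathcal U$. Let $\Sigma$ be the genus $k$ Heegaard surface induced by $\Gamma$. Since $M$ is negatively curved, it is irreducible and is not $\mathbb S^3$.

\subsection{Non-existence}
We first prove part (2) of Theorem \ref{main}.

\begin{prop}\label{nonexistence}
Let $f:F\to(M,h)$ be a minimal immersion of a closed connected orientable surface of genus at most $G$. Then $f_*:\pi_1F\to\pi_1M$ is neither surjective nor injective. In particular, no Heegaard surface of genus at most $G$ is minimal.
\end{prop}

\begin{proof}
By Theorem \ref{isolation}, $f$ either misses $\Gamma_h$ or covers it. Let $w\in H^1(M;\Z_2)$ be Poincar\'e dual to $\Gamma_h$. As $M$ is orientable, $w$ restricts to $w_1(\Gamma_h)\neq0$. In the first case $f^*w=0$ because $f$ misses $\Gamma_h$. In the second case $f^*w=w_1(F)=0$. Thus the image of $f_*$ lies in the index two subgroup $\ker w$. Since a Heegaard surface is $\pi_1$-surjective, the last assertion follows.

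Suppose that $f_*$ is injective. By Gauss--Bonnet, $F$ has genus at least two. In the first case $\pi_1F$ would embed in the free group $\pi_1(M\setminus\Gamma_h)$, which is impossible. In the second case a finite index subgroup of $\pi_1\Gamma_h$ would inject into $\pi_1M$. Since $\pi_1\Gamma_h$ is torsion-free, the whole group would inject. This is also impossible, because the boundary of a tubular neighborhood of $\Gamma_h$ compresses in the complementary handlebody.
\end{proof}

\subsection{Strong irreducibility}
We use three classical results about closed orientable irreducible $3$-manifolds.
\begin{enumerate}
\item[(a)] In any metric, a two-sided incompressible surface of positive genus is homotopic to a minimal immersion \cite{SY,SU,FHS}.
\item[(b)] A reducible Heegaard splitting is stabilized \cite{Wa}.
\item[(c)] If an irreducible Heegaard splitting is not strongly irreducible, then the manifold contains a two-sided incompressible surface of smaller positive genus \cite[Theorem 3.1 and its proof]{CG}.
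\end{enumerate}
Johnson \cite{J} proved a uniqueness statement like the following one for one-sided splittings of high distance. Here it follows from the geometry.

\begin{prop}\label{unique}
The surface $\Sigma$ is strongly irreducible, and every Heegaard surface of $M$ of genus at most $G$ is isotopic to $\Sigma$ or to a stabilization of $\Sigma$.
\end{prop}

\begin{proof}
Let $\Sigma'$ be an unstabilized Heegaard surface of genus at most $G$. By (b) it is irreducible. By (a) and Proposition \ref{nonexistence}, $M$ contains no two-sided incompressible surface of positive genus at most $G$. So $\Sigma'$ is strongly irreducible by (c).

Apply Theorem \ref{pr} to $\Sigma'$. Case (i) is excluded by Proposition \ref{nonexistence}. Hence $\Sigma'$ is isotopic to the surface induced by a non-orientable minimal surface $\Gamma'$, and
\[
\chi(\Gamma')=2-\mathrm{genus}(\Sigma')\geq-2G.
\]
The open handlebody $M\setminus\Gamma_h$ embeds in $\R^3$, so it cannot contain $\Gamma'$. Theorem \ref{isolation} now gives $\Gamma'=\Gamma_h$, and so $\Sigma'$ is isotopic to $\Sigma$.

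Every Heegaard surface of genus at most $G$, including $\Sigma$ itself, is obtained from such a surface $\Sigma'$ by zero or more stabilizations. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{unique}, since $\Sigma$ has genus $k\leq G$. Part (2) is contained in Proposition \ref{nonexistence}, since $h\in\mathcal U$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
For $k\geq3$, Theorem \ref{main} gives a counterexample. For $k=2$, case (ii) of Theorem \ref{pr} would give a minimal Klein bottle. The Gauss equation and the Gauss--Bonnet theorem exclude this in negative curvature, so case (i) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} I. Agol, \emph{Volume change under drilling}, Geom. Topol. 6 (2002), 905--916.

\bibitem{B} D. Bachman, \emph{Topological index theory for surfaces in 3-manifolds}, Geom. Topol. 14 (2010), 585--609.

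\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022), 1377--1415.

\bibitem{BlH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology 35 (1996), 809--833.

\bibitem{CG} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem{CD} T. H. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surv. Differ. Geom. 8 (2003), 75--107.

\bibitem{CGK} T. H. Colding, D. Gabai and D. Ketover, \emph{On the classification of Heegaard splittings}, Duke Math. J. 167 (2018), 2833--2856.

\bibitem{DW} G. Daskalopoulos and R. Wentworth, \emph{Classification of Weil--Petersson isometries}, Amer. J. Math. 125 (2003), 941--975.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

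\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983), 609--642.

\bibitem{GGH} R. Guo, S. Gupta and Z. Huang, \emph{Curvatures on the Teichm\"uller curve}, arXiv:1005.2356.

\bibitem{H} J. Hass, \emph{Minimal fibrations of hyperbolic 3-manifolds}, arXiv:1512.04145.

\bibitem{J} J. Johnson, \emph{One-sided and two-sided Heegaard splittings}, arXiv:1112.0471.

\bibitem{K} D. Ketover, \emph{Genus bounds for min-max minimal surfaces}, J. Differential Geom. 112 (2019), 555--590.

\bibitem{KL} D. Ketover and Y. Liokumovich, \emph{On the existence of unstable minimal Heegaard surfaces}, arXiv:1709.09744.

\bibitem{KLS} D. Ketover, Y. Liokumovich and A. Song, \emph{On the existence of minimal Heegaard surfaces}, arXiv:1911.07161.

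\bibitem{KMN} D. Ketover, F. C. Marques and A. Neves, \emph{The catenoid estimate and its geometric applications}, J. Differential Geom. 115 (2020), 1--26.

\bibitem{L} M. Lackenby, \emph{Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$}, Invent. Math. 164 (2006), 317--359.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. 4 (2016), 463--511.

\bibitem{MSY} W. Meeks, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. 116 (1982), 621--659.

\bibitem{R1} J. H. Rubinstein, \emph{One-sided Heegaard splittings of 3-manifolds}, Pacific J. Math. 76 (1978), 185--200.

\bibitem{R2} J. H. Rubinstein, \emph{Minimal surfaces in geometric 3-manifolds}, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2, 2005, 725--746.

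\bibitem{R3} J. H. Rubinstein, \emph{Problems around 3-manifolds}, Geom. Topol. Monogr. 12 (2007), 285--298.

\bibitem{Ru} C. G. Rudd, \emph{Scalar curvature, volume, and Weil--Petersson translation length}, arXiv:2610.21885.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. 271 (1982), 639--652.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{So} A. Song, \emph{Local min-max surfaces and strongly irreducible minimal Heegaard splittings}, arXiv:1706.01037.

\bibitem{Sou} J. Souto, \emph{Geometry, Heegaard splittings and rank of the fundamental group of hyperbolic 3-manifolds}, Geom. Topol. Monogr. 12 (2007), 351--399.

\bibitem{T} A. Tromba, \emph{Teichm\"uller Theory in Riemannian Geometry}, Birkh\"auser, 1992.

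\bibitem{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

\bibitem{W} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991), 161--200.

\bibitem{Wf} M. Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. 91 (2012), 129--169.

\bibitem{Wp} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. 25 (1987), 275--296.

\end{thebibliography}
\end{document}
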